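# A short proof of the Govorov–Lazard theorem for complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Holm proved that a complex of modules over any ring is semi-flat if and only if it is a direct limit of bounded complexes of finitely generated free modules. We give a short, self-contained proof of the equivalence of all five conditions in their theorem. The main step applies the definition of semi-flatness once, to a single map, and reduces to a one-line computation with characters. The same proof gives Bak's extension to differential graded modules.

## 1. Introduction

Let $R$ be an associative ring with $1$. Complexes consist of left $R$-modules unless stated otherwise, and may be unbounded. Differentials have degree $-1$, elements are homogeneous, and $\otimes$ means $\otimes_R$. We use the following terms.

- A complex is *finite free* if it is bounded and its terms are finitely generated free modules.
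- A complex is *finitely presented* if it is bounded and its terms are finitely presented.
- A complex $F$ is *semi-flat* if $-\otimes F$ preserves injective quasi-isomorphisms.
- A surjective chain map $P\to F$ is a *pure epimorphism* if every chain map from a finitely presented complex to $F$ lifts to $P$.

Section 5 checks that the other customary definitions give the same notions.

**Theorem** (Christensen–Holm [CH, Theorem 1.1]). *For a complex $F$ the following are equivalent.*

(i) *$F$ is semi-flat.*

(ii) *Every chain map $N\to F$ with $N$ finitely presented factors through a finite free complex.*

(iii) *There is a pure epimorphism $\bigoplus_{u\in U}L^u\to F$ with every $L^u$ finite free.*

(iv) *$F$ is a filtered colimit of finite free complexes.*

(v) *$F$ is a direct limit, over a directed set, of finite free complexes.*

### Previous proofs

The theorem for modules is due to Govorov [G] and Lazard [Laz]. For complexes, the substantial implication is (i)⇒(ii).

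Christensen and Holm present $N$ as the cokernel of a map of finite free complexes, apply $\operatorname{Hom}_R(-,R)$, and take a semi-free resolution of the resulting kernel. They convert the given map into a cycle in a tensor product and cut out a finite subcomplex supporting that cycle. They then dualize back and verify the factorization through biduality and tensor-evaluation diagrams. For the equivalence of (ii)–(v) they invoke theorems of Crawley-Boevey [CB] and Adámek–Rosický [AR].

Bak [B] gives a more formal version of the same argument, using complete cotorsion pairs and the generalized Hill lemma. It covers DG modules, among other settings.

### What is new

The contribution is a simpler proof. We resolve $F$ itself and show directly that every map $N\to F$ lifts to the resolution (Lemma 1). The image of the lift lies in a finite free subcomplex, and this is already the required factorization.

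Nothing has to be dualized back. The proof uses no biduality or evaluation isomorphisms, no cotorsion pairs, and no theory of purity or of locally finitely presented categories. It does not even need the flatness of the terms of $F$ as a separate step.

The statement of Lemma 1 is part of [CH, Proposition 6.4], where it is deduced from the theorem. We reverse the order. To my knowledge, the direct computation that proves it here is new.

The ingredients have precedents. Testing flatness with characters goes back to Lambek [Lam]. Angeleri Hügel and Trlifaj [AT] studied direct limit closures of classes of modules through purity and character duality. A related fact is that acyclic K-flat complexes are pure acyclic; see Emmanouil [E] and [EGO, §5]. Lemma 2 is the standard construction of a resolution by attaching cells, and the passage from (ii) to (v) is a form of Lazard's cofinality argument ([Laz]; see also Lenzing [Len]).

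None of these results is assumed. Beyond elementary homological algebra, we use only two facts.

**(A)** The functor $\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ is exact. An element of an abelian group lies in a given subgroup if it is killed by every *character* (homomorphism to $\mathbb Q/\mathbb Z$) that kills the subgroup.

**(B)** Filtered colimits of modules are exact and commute with tensor products.

## 2. The lifting lemma

For a complex $M$, let $M^+$ be the complex of right $R$-modules given by

$$
(M^+)_{-n}=\operatorname{Hom}_{\mathbb Z}(M_n,\mathbb Q/\mathbb Z),\qquad (\alpha r)(m)=\alpha(rm),\qquad \partial\alpha=(-1)^{|\alpha|+1}\,\alpha\partial ,
$$

where $\alpha\partial$ denotes composition. In $M^+\otimes F$ we then have

$$
\alpha r\otimes y=\alpha\otimes ry,\qquad 
\partial(\alpha\otimes y)=(-1)^{|\alpha|+1}(\alpha\partial\otimes y-\alpha\otimes\partial y). \tag{1}
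$$

So, modulo boundaries, both scalars and $\partial$ can be moved across the tensor sign. By the same formulas, the evaluation map

$$
\operatorname{ev}\colon (F^+\otimes F)_0\to\mathbb Q/\mathbb Z,\qquad \chi\otimes y\mapsto\chi(y),
$$

is well defined and kills boundaries.

**Lemma 1.** *If $F$ is semi-flat, then every surjective quasi-isomorphism $\pi\colon P\to F$ is a pure epimorphism.*

*Proof.* Let $\varphi\colon N\to F$ be a chain map with $N$ finitely presented. Choose a finite presentation of the graded module $N$, with generators $n_j$ of degrees $d_j$. To its relations add, for each $j$, one relation expressing $\partial n_j$ in terms of the generators. Chain maps $N\to M$ then correspond to the solutions $m_j\in M_{d_j}$ of a finite system

$$
\sum_j T_{ij}m_j=0,\qquad T_{ij}=a_{ij}+b_{ij}\partial,\qquad a_{ij},b_{ij}\in R,
$$

whose $i$th equation is homogeneous, say of degree $c_i$.

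The elements $x_j=\varphi(n_j)$ satisfy $Tx=0$. To lift $\varphi$ we need a tuple $p$ in $P$ with $\pi p=x$ and $Tp=0$. That is, we must show that $(x,0)$ lies in the image of the homomorphism of abelian groups

$$
\bigoplus_j P_{d_j}\longrightarrow \bigoplus_j F_{d_j}\oplus\bigoplus_i P_{c_i},\qquad p\longmapsto(\pi p,\,-Tp).
$$

Let $((\chi_j),(\alpha_i))$ be a character that kills this image, so that

$$
\chi_j\pi=\sum_i\alpha_iT_{ij}\qquad\text{for all } j.
$$

By (A), it suffices to show that $\sum_j\chi_j(x_j)=0$.

Put $t=\sum_j\chi_j\otimes x_j\in(F^+\otimes F)_0$. By (1), modulo boundaries in $P^+\otimes F$,

$$
(\pi^+\otimes F)(t)=\sum_{i,j}\alpha_iT_{ij}\otimes x_j\;\equiv\;\sum_i\alpha_i\otimes\sum_jT_{ij}x_j=0 .
$$

Thus the image of $t$ is a boundary. By (A), $\pi^+\colon F^+\to P^+$ is an injective quasi-isomorphism. Since $F$ is semi-flat, so is $\pi^+\otimes F$. Injectivity shows that $t$ is a cycle, and injectivity on homology then shows that $t$ is a boundary. Hence $\sum_j\chi_j(x_j)=\operatorname{ev}(t)=0$. ∎

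## 3. Attaching cells

**Lemma 2.** *Every complex $F$ admits a surjective quasi-isomorphism $\pi\colon P\to F$ such that every finite subset of $P$ lies in a finite free subcomplex.*

*Proof.* Start with $P^0=0$. Given $\pi\colon P^s\to F$, consider, for all $n$, all pairs

$$
(z,x)\in P^s_{n-1}\times F_n\qquad\text{with}\qquad \partial z=0,\quad \pi z=\partial x.
$$

Form $P^{s+1}$ by adjoining, for each pair, a new basis element $e$ of degree $n$ with $\partial e=z$ and $\pi e=x$. Let $P=\bigcup_sP^s$. Every such pair with $z\in P$ now has the form $(\partial e,\pi e)$.

In particular, a cycle of $P$ that maps to a boundary is a boundary. The pairs $(0,x)$ show that every cycle of $F$ lifts to a cycle. So $\pi$ is a quasi-isomorphism. For arbitrary $x\in F$, lift $\partial x$ to a cycle $z$. The pair $(z,x)$ shows that $x$ is in the image of $\pi$.

Finally, each $\partial e$ involves only finitely many basis elements, all from earlier stages. By induction on $s$, every basis element lies in a subcomplex spanned by finitely many basis elements. Finite sums of these subcomplexes are finite free, which proves the last assertion. ∎

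## 4. Proof of the theorem

**(i)⇒(ii).** Take $\pi\colon P\to F$ from Lemma 2. By Lemma 1, the map $N\to F$ lifts to $P$. The image of the lift is finitely generated, so it lies in a finite free subcomplex.

**(ii)⇒(iii).** Finite free complexes form a set up to isomorphism. So we can choose a family $(\lambda_u\colon L^u\to F)_{u\in U}$ of chain maps from finite free complexes in which every such map occurs, up to isomorphism, infinitely often. Let

$$
q\colon Q=\bigoplus_{u\in U}L^u\longrightarrow F
$$

be their sum. It is surjective, because every element of $F$ is in the image of a chain map from a shift of the complex $R\xrightarrow{=}R$. By (ii) it is pure.

**(iii)⇒(ii).** Lift $N\to F$ to the direct sum. The lift lands in a finite subsum.

**(ii)⇒(v).** Let $q\colon Q\to F$ be as above, and write $Q^S=\bigoplus_{u\in S}L^u$. Consider the pairs $(S,B)$ in which $S\subseteq U$ is finite and $B\subseteq Q^S\cap\ker q$ is a subcomplex that is finitely generated as an $R$-module. They form a directed set under inclusion. The $Q^S$ exhaust $Q$. The $B$ exhaust $\ker q$, since $y\in\ker q$ lies in the subcomplex $Ry+R\,\partial y$. Hence

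$$
F\cong\varinjlim_{(S,B)}Q^S/B. \tag{2}
$$

It suffices to show that the pairs with $Q^S/B$ finite free are cofinal.

Fix $(S,B)$ and apply (ii) to the finitely presented complex $Q^S/B$. We obtain $u\in U$ and a chain map $\kappa\colon Q^S\to L^u$ with $\kappa(B)=0$ and $\lambda_u\kappa=q|_{Q^S}$. Since each map occurs infinitely often, we may take $u\notin S$. Then

$$
B'=\{(y,-\kappa y): y\in Q^S\}\subseteq Q^S\oplus L^u
$$

is a finitely generated subcomplex of $\ker q$ containing $B$. Thus $(S\cup\{u\},B')\ge(S,B)$, and the quotient $(Q^S\oplus L^u)/B'\cong L^u$ is finite free.

**(v)⇒(iv).** A directed set is a filtered category.

**(iv)⇒(i).** If $L$ is finite free, then $-\otimes L$ is exact and preserves quasi-isomorphisms. Exactness is clear. The second property is clear when $L$ is concentrated in one degree. In general it follows by induction on the length of $L$ and the five lemma, because the lowest nonzero term of $L$ is a degreewise split subcomplex. By (B), both properties pass to filtered colimits. So $-\otimes F$ has both, and in particular it preserves injective quasi-isomorphisms. ∎

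## 5. Complements

### Other definitions of semi-flatness

One may instead require that $-\otimes F$ be exact and preserve all quasi-isomorphisms. By taking mapping cones, this is the same as requiring that the terms of $F$ be flat and that $-\otimes F$ preserve acyclicity. This condition implies (i), and we derived it from (iv). So the theorem holds with each of these definitions.

### The categorical definition of purity

In [CH], purity is defined using the complexes $N$ for which the functor $\operatorname{Ch}(N,-)$ of chain maps preserves filtered colimits. These are exactly our finitely presented complexes.

Indeed, if $N$ is finitely presented, then $\operatorname{Ch}(N,M)$ is the kernel of the map $T\colon\bigoplus_jM_{d_j}\to\bigoplus_iM_{c_i}$ from Lemma 1. By (B), this kernel commutes with filtered colimits in $M$.

Conversely, formula (2) did not use (ii), so it holds for every complex $F$. If $\operatorname{Ch}(F,-)$ preserves filtered colimits, then the identity of $F$ factors through some $Q^S/B$. So $F$ is a direct summand of a finitely presented complex, and is itself finitely presented.

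### DG modules

Let $A$ be any $\mathbb Z$-graded DG ring. Call a left DG $A$-module *finite free* (usually called finitely generated semi-free) if it has a homogeneous basis $e_1,\dots,e_r$ with $\partial e_k\in\sum_{l<k}Ae_l$. Call it *finitely presented* if its underlying graded module is so.

**Corollary** (cf. Bak [B]). *With these definitions, conditions* (i)–(v) *are equivalent for every DG $A$-module.*

*Proof.* Repeat the proof with $A$ in place of $R$ and DG submodules in place of subcomplexes. Only the following points need comment.

- The formulas of Section 2 make $M^+$ a right DG module. Indeed, both $\partial(\alpha a)$ and $(\partial\alpha)a+(-1)^{|\alpha|}\alpha\cdot(\partial a)$ send $m$ to $(-1)^{|\alpha|+|a|+1}\alpha(a\,\partial m)$. Formula (1) is unchanged.
- In Lemma 1, the coefficients are homogeneous elements of $A$. By the Leibniz rule, an $A$-linear map of degree zero commutes with $\partial$ as soon as it does so on generators.
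- In Lemma 2, extend $\partial$ by the Leibniz rule. Ordering a finite set of basis elements by stage gives the required triangular form.
- In (ii)⇒(iii), replace $R\xrightarrow{=}R$ by the DG module with basis $\partial e,\,e$.
- In (iv)⇒(i), induct on the number of basis elements, using the DG submodule $Ae_1$. It is a shift of $A$ and a direct summand of the underlying graded module. ∎
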